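# The top of the tower for monotone paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_k(q,n)$ be the $q$-color Ramsey number of the $k$-uniform monotone path with $n$ vertices. For fixed $k\ge4$ and $q\in\{2,3\}$, we determine its $(k-3)$-fold logarithm asymptotically. For example,
$$\log_2N_4(2,n)=\Big(\frac{\sqrt3}{\pi}+o(1)\Big)\frac{4^{n-3}}{n^2}.$$
The main step is an analogue of Kleitman's theorem on antichains for the lattices of partitions and of plane partitions in a box. We also determine, up to a factor $O(\log q)$, the dependence on $q$ of the leading coefficient in the vertex online Ramsey number of monotone paths.

## 1 Introduction

In 1935, Erdős and Szekeres [4] proved their theorems on monotone subsequences and on cups and caps. Fox, Pach, Sudakov and Suk [6] placed both in a common framework. A *monotone path* on the vertices $v_1<\dots<v_n$ is the $k$-uniform hypergraph whose edges are the sets of $k$ consecutive vertices. Let $N_k(q,n)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]$ contains a monochromatic monotone path with $n$ vertices. The two classical results give
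$$N_2(q,n)=(n-1)^q+1,\qquad N_3(2,n)=\binom{2n-4}{n-2}+1.$$
It was shown in [6] that $N_k(q,n)$ grows as a tower of height $k-1$.

We return to two quantitative questions arising from [6]. Our answers are partial: the first theorem needs at most three colors, and the second leaves a logarithmic gap. We make no progress on the central problem of the area, the Erdős–Szekeres conjecture on convex polygons; see [18, 7] for upper bounds there.

Throughout, $\log$ is the binary logarithm and $\log^{(j)}$ is its $j$-fold iterate.

### 1.1 Ramsey numbers for monotone paths

For a finite poset $P$, let $J(P)$ be the set of its down-sets, ordered by inclusion. Thus $|J(P)|$ is also the number of antichains in $P$. The following formula is due to Moshkovitz and Shapira [13]. This formulation is that of Milans, Stolee and West [12].

**Theorem 1.1.** *Let $n\ge k\ge2$ and $\ell=n-k+1$. Put $P_2=[\ell]^q$, with the product order, and $P_{j+1}=J(P_j)$. Then $N_k(q,n)=|P_k|+1$.*

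In particular, $N_3(3,n)=M(n-2)+1$, where
$$M(\ell)=\prod_{i,j=1}^{\ell}\frac{\ell+i+j-1}{i+j-1}$$
is MacMahon's number of plane partitions in a cube. For $k\ge4$, the formula leaves a counting problem of Dedekind type. Moshkovitz and Shapira deduced from it that $\log^{(k-2)}N_k(2,n)=(2-o(1))n$.

For $q=2,3$, the poset $P_3$ has the Sperner property, by theorems of Stanley [17] and Proctor [16]. If $w$ is the size of its largest level, then Dilworth's theorem gives $w\le\log|P_4|=O(w\log n)$. We know of no better bounds in the literature. We show that the lower bound is asymptotically correct.

**Theorem 1.2.** *For every fixed $k\ge4$, as $n\to\infty$,*
$$\log^{(k-3)}N_k(2,n)=\Big(\frac{\sqrt3}{\pi}+o(1)\Big)\frac{4^{n-k+1}}{n^2},$$
$$\log^{(k-3)}N_k(3,n)=\Big(\sqrt{\frac2\pi}+o(1)\Big)\frac{M(n-k+1)}{n^2}.$$

Both formulas come from one result.

**Theorem 1.3.** *Let $1\le b\le\ell$, let $L=J([\ell]\times[\ell]\times[b])$, and put $\sigma^2=\ell^2b(2\ell+b)/12$. As $\ell\to\infty$, uniformly in $b$,*
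$$\log|J(L)|=(1+o(1))\frac{|L|}{\sqrt{2\pi\sigma^2}}.$$

The model for this statement is Kleitman's theorem [9] for the Boolean lattice. For counterparts in grids, see Pohoata and Zakharov [15] and Falgas-Ravry, Räty and Tomon [5].

We follow a known plan. Random chains give a supersaturation bound for comparable pairs, and two rounds of the Kleitman–Winston algorithm [10] convert it into a count. This plan appears in the work of Balogh, Mycroft and Treglown [1] and of Noel, Scott and Sudakov [14].

The difficulty is to find a random chain that visits almost all elements near the middle of $L$ with nearly equal probability. We obtain it from a flow on the crystal graph of rectangular tableaux. Its coefficients $i(2\ell-i)$ are those of the principal $\mathfrak{sl}_2$, which underlies the Sperner theorems just quoted. The main new point is that almost every tableau carries almost the same amount of this flow.

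### 1.2 Online Ramsey numbers

In the vertex online game of [6], vertices arrive in increasing order. Builder draws edges from each new vertex to earlier ones, and Painter gives every edge one of $q$ colors as soon as it is drawn. Let $V_2(q,n)$ be the number of edges that Builder needs to force a monochromatic monotone path with $n$ vertices. For fixed $q$, the results of [6] give
$$\frac{q-1}{\ln q}-o(1)\le\frac{V_2(q,n)}{n^q\ln n}\le q(q-1)+o(1).$$
That paper determines the asymptotics for $q=2$ and asks for them when $q>2$. We show that its upper bound is within a factor $O(\log q)$ of the truth.

**Theorem 1.4.** *For every $q\ge4$ and all sufficiently large $n$,*
$$V_2(q,n)\ge\frac{q^2}{40\ln(eq)}\,n^q\ln n.$$

**Organization.** Section 2 defines the flow, and Section 3 shows that it is nearly uniform. Section 4 contains the proofs of Theorems 1.3 and 1.2. Theorem 1.4 is proved in Section 5, which is independent of the rest. Section 6 lists some open problems.

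## 2 A flow on tableaux

In Sections 2–4, we assume that $\ell$ is large and write
$$m=2\ell,\qquad R=\ell^2b,\qquad D=2\sigma^2.$$
Note that $D\ge b\ell^3/3$ and $\sigma\le\ell^2/2$. All implicit constants are absolute.

We identify $L$ with the set of semistandard tableaux with $\ell$ rows, $b$ columns and entries in $[m]$, ordered entrywise. Indeed, subtracting $i$ from each entry of row $i$ gives an order-preserving map $[\ell]\times[b]\to\{0,\dots,\ell\}$.

Let $\mu_i(x)$ be the number of entries of $x$ equal to $i$. The vector $\mu(x)$ is the *content* of $x$. The rank of $x$ is
$$r(x)=\sum_ii\mu_i(x)-b\binom{\ell+1}{2}\in\{0,\dots,R\}.$$
Let $K_\nu$ be the number of tableaux with content $\nu$. It is invariant under permutations of the coordinates of $\nu$.

We use the following standard properties of the crystal operators; see [3]. For each $i\in[m-1]$, the set $L$ is partitioned into *$i$-strings*.

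1. An $i$-string is a chain in which each step changes one entry $i$ into $i+1$. In particular, each step raises the rank by one.
2. If $x$ has $\varepsilon_i$ predecessors and $\varphi_i$ successors in its $i$-string, then $\varphi_i-\varepsilon_i=\mu_i-\mu_{i+1}$. The length $s_i=\varepsilon_i+\varphi_i$ of the string is at most $b$.
3. If $|i-j|\ge2$, then steps along $i$-strings commute with steps along $j$-strings, and the latter do not change $\varepsilon_i$ or $\varphi_i$.

Put $c_i=i(m-i)\le\ell^2$. Join $x$ to its successor in its $i$-string by a directed edge of weight $c_i\varphi_i(x)(\varepsilon_i(x)+1)$. The total weights leaving and entering $x$ are
$$u(x)=\sum_ic_i\varphi_i(\varepsilon_i+1),\qquad d(x)=\sum_ic_i\varepsilon_i(\varphi_i+1).$$
Both are at most $\ell^6$.

**Lemma 2.1.** *Every $x\in L$ satisfies $u(x)-d(x)=R-2r(x)$.*

**Proof.** Set $c_0=c_m=0$. Since $c_i-c_{i-1}=m+1-2i$, property 2 gives
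$$u-d=\sum_ic_i(\mu_i-\mu_{i+1})=\sum_i(m+1-2i)\mu_i=(2\ell+1)\ell b-2r-b\ell(\ell+1).$$
This equals $R-2r$. ∎

The *orbit* of $x$ is the set of all permutations of $\mu(x)$. The quantity $Q=\sum_i(\mu_i-b/2)^2$ depends only on the orbit. From now on, probabilities refer to a uniformly random element of $L$.

**Lemma 2.2.** *For every orbit $O$,*
$$\mathbb E[d\mid O]=\frac{m+1}{6}\Big(\frac{\ell b(2\ell+b)}{2}-Q\Big).$$

**Proof.** Let $\lambda$ consist of $\ell$ entries $b$ followed by $\ell$ zeros, and let $\rho_i=(m+1-2i)/2$. Define
$$G_{ij}(\nu)=\sum_{t\ge1}(\nu_i-\nu_j+2t)K_{\nu+t(e_i-e_j)}.$$
Freudenthal's formula [8, §22.3] states that
$$\big(|\lambda+\rho|^2-|\nu+\rho|^2\big)K_\nu=2\sum_{i<j}G_{ij}(\nu).\tag{1}$$

The number $G_{i,i+1}(\nu)$ is the sum of $\mu_i-\mu_{i+1}$ over all tableaux whose content is $\nu+t(e_i-e_{i+1})$ for some $t\ge1$. Group these tableaux by $i$-strings. A string containing a tableau $x$ of content $\nu$ contributes
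$$\sum_{t=1}^{\varepsilon_i(x)}\big(\varphi_i(x)-\varepsilon_i(x)+2t\big)=\varepsilon_i(x)(\varphi_i(x)+1).$$
Any other string that occurs in the sum occurs in full. If its length is $s$, it contributes $s+(s-2)+\dots+(-s)=0$. Hence
$$G_{i,i+1}(\nu)=\sum_{\mu(x)=\nu}\varepsilon_i(x)(\varphi_i(x)+1).$$

Now sum (1) over $\nu\in O$. The terms $\langle\nu,\rho\rangle$ sum to zero. By the symmetry of $K_\nu$, the sum of $G_{ij}$ over $O$ is the same for all pairs $i<j$. Therefore
$$\mathbb E[\varepsilon_i(\varphi_i+1)\mid O]=\frac{|\lambda|^2+2\langle\lambda,\rho\rangle-|\nu|^2}{m(m-1)}.$$
Here $|\lambda|^2=\ell b^2$, $2\langle\lambda,\rho\rangle=\ell^2b$ and $|\nu|^2=Q+\ell b^2/2$. The lemma follows because $\sum_ic_i=(m^3-m)/6$. ∎

## 3 Uniformity of the flow

Put $\eta=\ell^{-1/4}$ and $\tau=\sqrt b\,\ell^{0.05}$. Call a tableau *typical* if
$$|u-D|\le\eta D,\qquad|d-D|\le\eta D,\qquad\text{and}\qquad s_i\le4\tau\ \text{ for all }i.$$
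Let $B$ be the set of the remaining tableaux. An event is *negligible* if its probability tends to zero faster than every power of $1/\ell$, uniformly in $b$.

**Lemma 3.1.** *The event $x\in B$ is negligible. In particular, $|B|\le\ell^{-20}|L|$.*

**Proof.** We proceed in four steps.

*Step 1: the strings are short.* The entries $m$ occupy the right end of the last row. If there are $j$ of them, deleting them leaves a tableau of shape $(b,\dots,b,b-j)$ with entries in $[m-1]$. By Weyl's dimension formula, $\Pr[\mu_m=j]$ is proportional to
$$\binom{j+\ell-1}{j}\binom{b-j+\ell-1}{b-j}.$$
Thus $\mu_m$ is distributed as $\mathrm{Bin}(b,\theta)$, where $\theta$ is the median of $2\ell-1$ independent uniform points of $[0,1]$. By symmetry, every $\mu_i$ has this distribution. Two applications of Hoeffding's inequality give
$$\Pr\big[|\mu_i-b/2|>\tau\big]\le2e^{-\tau^2/(2b)}+2e^{-\ell\tau^2/(2b^2)}\le4e^{-\ell^{0.1}/2}.$$
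At least half of the elements of an $i$-string of length $s$ satisfy $|\mu_i-\mu_{i+1}|\ge s/2$. Hence
$$\Pr[s_i>4\tau]\le2\Pr\big[|\mu_i-\mu_{i+1}|>2\tau\big].$$
Outside a negligible event, we therefore have $|\mu_i-b/2|\le\tau$ and $s_i\le4\tau$ for all $i$.

*Step 2: $d$ is nearly determined by the content.* Let
$$W=\tfrac12\sum_ic_i(\mu_i-\mu_{i+1})^2.$$
On an $i$-string of length $s$, both $\varepsilon_i(\varphi_i+1)$ and $\frac12(\varphi_i-\varepsilon_i)^2$ have average $s(s+2)/6$. So
$$X_i=c_i\big(\varepsilon_i(\varphi_i+1)-\tfrac12(\varphi_i-\varepsilon_i)^2\big)$$
has average zero on each $i$-string, and $d-W=\sum_iX_i$.

Condition on the class of tableaux reachable from $x$ by moving along strings of odd index. By property 3, this class is a product of strings. The variables $X_i$ with $i$ odd are therefore independent and have mean zero. If all these strings have length at most $4\tau$, then $|X_i|=O(\ell^2\tau^2)$.

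Hoeffding's inequality now shows that their sum is $O(\ell^{2.55}\tau^2)$ outside a negligible event. The same holds for the even indices. Thus $d-W=O(b\ell^{2.65})$ outside a negligible event.

*Step 3: $W$ is nearly determined by the orbit.* Condition on an orbit in which $|\mu_i-b/2|\le\tau$ for all $i$. The content is then a uniformly random arrangement of a fixed multiset. A transposition changes $W$ by $O(\ell^2\tau^2)$.

We use the bounded differences inequality for permutations [11]. It says that a function of a random permutation of $[m]$ which changes by at most $c$ under a transposition deviates from its mean by more than $a$ with probability at most $2\exp(-a^2/(2mc^2))$. Together with Step 2, this gives a function $g$ of the orbit, with $0\le g\le\ell^6$, such that
$$d=g+O(b\ell^{2.65})\tag{2}$$
outside a negligible event $\mathcal E$.

*Step 4: the orbit does not matter.* By Markov's inequality, the orbits with $\Pr[\mathcal E\mid O]>\ell^{-10}$ have negligible total probability. On all other orbits, averaging (2) gives
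$$g=\mathbb E[d\mid O]+O(b\ell^{2.65}).$$
By Step 1, we may also assume that $Q\le m\tau^2$. Lemma 2.2 then yields $\mathbb E[d\mid O]=D+O(b\ell^{2.1})$. Consequently $d=D+O(b\ell^{2.65})$ outside a negligible event.

By Lemma 2.1, $|u-d|\le b\ell^2$, so the same estimate holds for $u$. Since $D\ge b\ell^3/3$, both errors are smaller than $\eta D$. ∎

Let $w$ be the number of elements of rank $\lfloor R/2\rfloor$, and put
$$T=\sum_x\max\{u(x)-d(x),0\}.$$
The flow also gives the asymptotics of $w$, by the argument that underlies Stein's method.

**Lemma 3.2.** *We have $w=(1+o(1))|L|/\sqrt{2\pi\sigma^2}$ and $T\le(1+2\eta)Dw$. In particular, $|L|\le2\ell^2w$.*

**Proof.** Let $Y=(r-R/2)/\sigma$, so that $d-u=2\sigma Y$. Every edge raises the rank by one. Hence, for any function $f$,
$$2\sigma\,\mathbb E[Yf(r)]=\mathbb E\big[u\cdot(f(r+1)-f(r))\big].\tag{3}$$
Lemma 3.1 gives $\mathbb E|u-D|=o(D)$. Taking $f=1$ and $f=Y$ in (3), we get $\mathbb EY=0$ and $\mathbb EY^2=1+o(1)$.

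Taking $f=e^{itY}$ shows that the characteristic function $\phi$ of $Y$ satisfies $\phi'(t)=-t\phi(t)+o(1)$, uniformly for bounded $t$. Thus $Y$ tends in distribution to a standard normal variable. Its second moment is bounded, so $\mathbb E|Y|\to\sqrt{2/\pi}$. It follows that
$$T=\sigma|L|\,\mathbb E|Y|=\big(\sqrt{2/\pi}+o(1)\big)\sigma|L|.$$

On the other hand, $T$ is the sum of $u-d$ over all elements of rank at most $R/2$. Edges between two such elements cancel, leaving the sum of $u$ over the elements of rank $\lfloor R/2\rfloor$. Therefore
$$|T-Dw|\le\eta Dw+\ell^6|B|.$$
The last term is at most $\ell^{-14}|L|$. Comparing the two estimates for $T$ proves the lemma. ∎

## 4 Counting antichains

Let $G$ be the graph on $L\setminus B$ in which two elements are adjacent if they are comparable.

**Lemma 4.1.** *Let $A\subseteq L\setminus B$.*

1. *If $|A|\ge(1+10\eta)w$, then $G[A]$ has a vertex of degree at least $\ell^{0.6}$.*
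2. *If $|A|\ge6w$, then $G[A]$ has a vertex of degree at least $\ell^{2.6}$.*

**Proof.** We decompose the flow into weighted chains. Put $t(x)=\max\{u(x),d(x)\}$. At each $x$, start mass $t(x)-d(x)$. Of the mass present at $x$, send the fraction $\omega/t(x)$ along each outgoing edge of weight $\omega$, and stop the rest.

By induction on the rank, the mass passing through $x$ is $t(x)$, and the mass on each edge equals its weight. This defines a measure on saturated chains, of total mass $T$.

Discard all chains that meet $B$. They have total mass at most $\ell^6|B|$, and each has at most $2\ell^3$ elements. By Lemmas 3.1 and 3.2, the remaining chains $C$ satisfy
$$\sum_C\operatorname{mass}(C)\,|C\cap A|\ge(1-\eta)D|A|-\eta Dw.\tag{4}$$

An edge leaving a typical element has weight at most $\ell^2(4\tau+1)^2\le25b\ell^{2.1}$. Its transition probability is therefore at most $100\ell^{-0.9}$.

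Fix $j\in\{1,3\}$ and typical elements $x<y$ with $r(y)-r(x)\ge j$. Consider a chain through $x$, and condition on its position $z$ at rank $r(y)-j$. There are at most $j!$ saturated chains from $z$ to $y$, since each orders the $j$ elements by which the two down-sets differ. Thus the undiscarded chains through both $x$ and $y$ have total mass at most
$$(1+\eta)D\,j!\,(100\ell^{-0.9})^j.$$

A chain with $a$ elements in $A$ contains at least $a-j$ pairs from $A$ whose ranks differ by at least $j$. Let $e(A)$ be the number of edges of $G[A]$. Using (4) and $T\le(1+2\eta)Dw$, we obtain
$$(1-\eta)|A|-\eta w-j(1+2\eta)w\le(1+\eta)\,j!\,(100\ell^{-0.9})^j\,e(A).$$

Under the first hypothesis, take $j=1$. The left side is at least $\eta|A|$, so the average degree is $\Omega(\ell^{0.65})$. Under the second hypothesis, take $j=3$. The left side is at least $|A|/4$, so the average degree is $\Omega(\ell^{2.7})$. ∎

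We recall the argument of Kleitman and Winston [10].

**Lemma 4.2.** *Let $H$ be a graph with $v$ vertices, and let $\Delta\ge1$. Suppose that every set of more than $a$ vertices induces a subgraph of maximum degree at least $\Delta$. Then there are at most $(e\Delta)^{v/\Delta}$ sets, each of size at most $a+v/\Delta$, such that every independent set lies in one of them.*

**Proof.** Given an independent set $I$, start with $A=V(H)$ and $S=\emptyset$. While $|A|>a$, choose a vertex $x$ of maximum degree in $H[A]$, breaking ties by a fixed order. If $x\notin I$, delete it from $A$. If $x\in I$, move it to $S$ and delete its neighbors from $A$.

At the end, $I\subseteq S\cup A$ and $|S|\le v/\Delta$. The final set $S$ determines the whole run, and it can be chosen in at most $(e\Delta)^{v/\Delta}$ ways. ∎

**Proof of Theorem 1.3.** Every subset of a level is an antichain, so $\log|J(L)|\ge w$.

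For the upper bound, apply Lemma 4.2 to $G$ with $a=6w$ and $\Delta=\ell^{2.6}$. Since $|L|\le2\ell^2w$, we obtain $2^{o(w)}$ sets of size at most $7w$. Apply the lemma again inside each of them, with $a=(1+10\eta)w$ and $\Delta=\ell^{0.6}$. Both applications are justified by Lemma 4.1.

Altogether we get $2^{o(w)}$ sets, each of size at most $(1+o(1))w$, such that every antichain of $L\setminus B$ lies in one of them. As $|B|=o(w)$, the lattice $L$ has at most $2^{(1+o(1))w}$ antichains. Lemma 3.2 completes the proof. ∎

**Proof of Theorem 1.2.** Let $\ell=n-k+1$ and $p_j=|P_j|$, in the notation of Theorem 1.1. The poset $P_3$ is the lattice $L$, with $b=1$ if $q=2$ and with $b=\ell$ if $q=3$.

In the first case, $|L|=\binom{2\ell}{\ell}\sim4^\ell/\sqrt{\pi\ell}$ and $\sigma^2\sim\ell^3/6$. In the second, $|L|=M(\ell)$ and $\sigma^2=\ell^4/4$. By Theorem 1.3, $\log p_4$ is asymptotic to the right side of the corresponding formula in Theorem 1.2. This settles $k=4$.

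For larger $k$, it remains to show that $\log^{(k-3)}p_k\sim\log p_4$. The poset $P_j$ has $p_{j-1}+1$ levels, so
$$\frac{p_j}{p_{j-1}+1}\le\log p_{j+1}\le p_j.\tag{5}$$
For $j=4$, this gives $\log^{(2)}p_5=\log p_4-O(\log p_3)\sim\log p_4$.

By (5) and induction, $p_{j-1}+1\le\sqrt{p_j}$ for all $j\ge4$. Hence $\frac12\log p_j\le\log^{(2)}p_{j+1}\le\log p_j$. For $j\ge5$, taking further logarithms yields $\log^{(j-2)}p_{j+1}=\log^{(j-3)}p_j+O(1)$, as required. ∎

## 5 A lower bound for the online game

By [6, Lemma 5.1], $V_2(q,n)$ is the number of steps that Builder needs in the following game. A sequence of points of $\mathbb Z_{>0}^q$ is constructed, one point per stage. In a step, Builder selects an earlier point $p$, and Coordinator names a coordinate $j$. The new point $x$ must then satisfy $x_j>p_j$. When Builder ends the stage, Coordinator chooses $x$ subject to these constraints. Builder wins once some coordinate reaches $n$.

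Fix $q\ge4$. In this section, put $m=n-1$ and
$$H=\frac{\ln q}{q}+\Big(1-\frac1q\Big)\ln\frac q{q-1}\le\frac{\ln(eq)}q,\qquad\Lambda=\Big\lfloor\frac{\ln m}{2H}\Big\rfloor.$$

Subdivide $[0,1)$ recursively, $\Lambda$ times. Each interval is split into a lower part of relative length $1/q$, with digit $0$, and an upper part, with digit $1$. An integer $a\in[m]$ receives the digits of $(a-1)/m$.

A *box* is a product of $q$ final intervals. Its *code* is $(Z_1,\dots,Z_\Lambda)$, where $Z_i$ is the set of coordinates whose $i$th digit is $0$. A point of $[m]^q$ receives the code of its box.

Divide the subsets of $[q]$ into classes. The singletons form one class, and every other subset forms a class by itself. Order the classes so that larger sets come first.

A *batch* consists of all boxes with a given sequence of classes, and the batches are ordered lexicographically. If the singleton class occurs $g$ times in this sequence, the batch has $q^g$ boxes, all of the same volume.

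**Lemma 5.1.** *Let $\nu$ be an initial segment of the code of a box in a batch $\mathcal B$. Let $p$ be a point whose batch is not later than $\mathcal B$ and whose code does not begin with $\nu$. Then there is a coordinate $j$ such that $p_j<x_j$ for every point $x$ whose code begins with $\nu$.*

**Proof.** Let $i$ be the first position where the code of $p$ differs from $\nu$. The order of the batches gives $|Z_i(p)|\ge|\nu_i|$, so we can choose $j\in Z_i(p)\setminus\nu_i$. The digits of $p_j$ and $x_j$ agree before position $i$. At position $i$, they are $0$ and $1$, respectively. ∎

Coordinator fills the batches in order, keeping the set $I$ of played points a down-set of $[m]^q$. A box of the current batch is *open* if it contains a point of $[m]^q\setminus I$. At the start of each stage, he chooses a minimal such point in every open box and calls it a *candidate*.

By Lemma 5.1, every point below a candidate lies in the same box or in an earlier batch. So every candidate is a minimal element of $[m]^q\setminus I$.

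A candidate is *feasible* if it satisfies the constraints imposed so far in the stage. Coordinator can always keep a given feasible candidate feasible, since no point of $I$ dominates it.

If two candidates are feasible when the stage ends, he plays their coordinatewise minimum. This point is legal and already belongs to $I$, a device taken from [6]. Otherwise he plays the unique feasible candidate.

**Lemma 5.2.** *Suppose that the current batch has $q^g$ boxes, of which $z\ge1$ are open. Coordinator can keep two candidates feasible as long as fewer than*
$$\frac q4\Big(\ln z-g\ln\frac q2\Big)$$
*steps have been made in the stage.*

**Proof.** Put $\kappa=q/4$. For an initial segment $\nu$ of the code of an open box, let $z(\nu)$ be the number of open boxes extending $\nu$. Let $g(\nu)$ be the number of singleton positions after $\nu$, and set
$$t(\nu)=\kappa\big(\ln z(\nu)-g(\nu)\ln(q/2)\big).$$
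Call $\nu$ *intact* if all candidates extending it are feasible. We prove the following by backward induction on the length of $\nu$. If $\nu$ is intact, Coordinator can keep two candidates feasible while fewer than $t(\nu)$ further steps have been made. The empty segment then gives the lemma.

For a complete code, $t(\nu)=0$ and there is nothing to prove. If the next position is not a singleton position, pass to the unique extension of $\nu$.

Otherwise, $\nu$ has $q$ extensions by one position. Let $z_1\ge\dots\ge z_q$ be their numbers of open boxes. Since
$$\sum_{s\ge1}e^{-(s-1)/\kappa}\le1+\kappa\le q/2,$$
some $s$ satisfies $z_se^{(s-1)/\kappa}\ge2z(\nu)/q$. Each of the first $s$ extensions $\nu'$ therefore has $t(\nu')\ge t(\nu)-(s-1)$.

Coordinator answers each of the next $s-1$ steps so that at most one extension ceases to be intact. Let $p$ be the selected point. If its code does not begin with $\nu$, Lemma 5.1 gives an answer that harms no extension. If it does, its next set is nonempty, because its batch is not later than the current one. Naming any $j$ in that set harms only the extension by $\{j\}$.

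After fewer than $s-1$ steps, at least two of the first $s$ extensions are intact. After $s-1$ steps, at least one is, and we apply the induction hypothesis to it. ∎

**Proof of Theorem 1.4.** Against this strategy, Builder cannot win before every point of $[m]^q$ has been played.

Call a box *good* if all its sides have length at least $m^{-2/3}$ and its batch has $g\ge\Lambda/3$. For a uniformly random point of $[0,1)^q$, the sets $Z_i$ are independent. Each is a singleton with probability $(1-1/q)^{q-1}>1/e$. The natural logarithm of each side of its box is a sum of independent terms, with total mean $-\Lambda H\ge-\frac12\ln m$.

By the law of large numbers, the good boxes have total volume $1-o(1)$. A good box of volume $v$ contains $(1+o(1))vm^q$ points.

In each batch, discard the boxes that are open at the first moment when fewer than $q^g/10$ are open. The discarded boxes have total volume at most $1/10$. The remaining good boxes thus contain at least $(0.9-o(1))m^q$ points.

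Each of these points is first played in a stage with $z\ge q^g/10$. By Lemma 5.2, this stage has at least
$$\frac q4(g\ln2-\ln10)\ge(1-o(1))\frac{q\Lambda\ln2}{12}\ge(1-o(1))\frac{q^2\ln2}{24\ln(eq)}\ln n$$
steps. Since $0.9\ln2/24>1/40$, the theorem follows. ∎

## 6 Concluding remarks

1. We do not know whether $\log|P_4|$ is asymptotic to the width of $P_3$ when $q\ge4$. Our flow uses the description of plane partitions by tableaux, and we have no substitute for it in higher dimensions.

2. For $k\ge5$, Theorem 1.2 determines an iterated logarithm. It would be interesting to find the asymptotics of $\log N_k(2,n)$ in terms of $N_{k-1}(2,n-1)$.

3. The dependence of $V_2(q,n)/(n^q\ln n)$ on $q$ now lies between $\Omega(q^2/\log q)$ and $O(q^2)$. The question in [6] of finding its asymptotic value for each fixed $q>2$ remains open.
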